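\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ConvH}{\mathrm{Conv}_{\mathsf H}}
\newcommand{\BConv}{\mathrm{BConv}_{\mathsf H}}
\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\nn}{\mathbf n}
\newcommand{\e}{\varepsilon}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dom}{\mathrm{dom}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[proposition]{Problem}

\title[Kunen--Shelah spaces with large duals]{Kunen--Shelah spaces with large duals\\ and their spaces of closed convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach space, space of closed convex sets, Kunen--Shelah property, hereditarily Lindel\"of space, Radon measure, Kurepa tree}
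\subjclass{46B26; 57N20; 03E35; 03E65; 54A25}

\begin{document}
\begin{abstract}
A Banach space $X$ has the Kunen--Shelah property if each of its closed convex subsets is an intersection of countably many closed half-spaces. Banakh, Hetman and Sakai asked whether such a space must satisfy $|X^*|\le\cc$, and whether, for an arbitrary Banach space, each component of the hyperspace of closed convex sets has density $2^\kappa$ or $2^{<\kappa}$ for some $\kappa$. We prove that both questions are independent of ZFC. More precisely:
\begin{enumerate}
\item under $\diamondsuit$, the cardinalities of the duals of non-zero Kunen--Shelah spaces are exactly the cardinals $\lambda=\lambda^\w$ that count the cofinal branches of a subtree of $2^{<\w_1}$; in particular, $2^{\cc}$ is one of them;
\item consistently with any regular values of $\cc<2^{\cc}$, for every cardinal $\lambda=\lambda^\w$ between $\cc$ and $2^\cc$ there is a Kunen--Shelah space whose hyperspace of bounded closed convex sets is homeomorphic to $l_2(\lambda)$;
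\item in the Cohen model both questions have affirmative answers.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find out how large the dual of a Banach space with the Kunen--Shelah property can be, and what this means for the topology of hyperspaces of convex sets. All Banach spaces are real. For a Banach space $X$, let $\ConvH(X)$ denote the set of its non-empty closed convex subsets with the Hausdorff distance. Two sets belong to the same connected component of $\ConvH(X)$ exactly when this distance is finite. The component formed by the bounded sets is denoted by $\BConv(X)$.

Banakh, Hetman and Sakai \cite[Theorem~1]{BHS} proved that every component of $\ConvH(X)$ is homeomorphic to one of the spaces
$$\{0\},\quad \IR,\quad \IR\times\bar\IR_+,\quad Q\times\bar\IR_+,\quad l_2,\quad l_2(\lambda)\ \ (\lambda\ge\cc).$$
Here $\bar\IR_+=[0,\infty)$, $Q$ is the Hilbert cube, and $l_2(\lambda)$ is the Hilbert space of density $\lambda$. The last case occurs precisely for the components without polyhedral sets, for instance for $\BConv(X)$ when $\dim X=\infty$ (see also \cite{Sak}). What remains of the classification is therefore a question about cardinals.

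We call $X$ a {\em Kunen--Shelah space} if every closed convex subset of $X$ is an intersection of countably many closed half-spaces \cite{GJMMP}. Separable spaces have this property. Non-separable examples were constructed by Shelah \cite{Shel} under $\diamondsuit$ and by Kunen under CH (see \cite{Neg}), and Todorcevic \cite{Tod} showed that there are none under Martin's Maximum. In \cite[Corollary~2]{BHS} the topological type of $\ConvH(X)$ is determined for the Kunen--Shelah spaces with $|X^*|\le\cc$. That paper leaves two questions open, as its Problems 1.1 and 1.2:
\begin{itemize}
\item[(A)] Does every Kunen--Shelah space satisfy $|X^*|\le\cc$?
\item[(B)] For an infinite-dimensional Banach space $X$, must the density of each component of $\ConvH(X)$, and of $\BConv(X)$ in particular, equal $2^\kappa$ or $2^{<\kappa}$ for some cardinal $\kappa$?
\end{itemize}

We show that both questions are governed by trees. By a {\em tree} we mean a set $T\subset 2^{<\w_1}$ closed under initial segments. Its {\em cofinal branches} are the elements of
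$$[T]=\{b\in 2^{\w_1}: b|\alpha\in T\text{ for all }\alpha<\w_1\}.$$
The cardinality $\lambda$ of any Banach space satisfies $\lambda^\w=\lambda$ (see \cite[Proposition~10]{GK}), so only such cardinals are relevant to (A). Our main result is the following characterization.

\begin{theorem}\label{main} Assume $\diamondsuit$. For an infinite cardinal $\lambda=\lambda^\w$ the following conditions are equivalent:
\begin{enumerate}
\item $\lambda=|X^*|$ for some Kunen--Shelah space $X$;
\item $\BConv(X)$ is homeomorphic to $l_2(\lambda)$ for some Kunen--Shelah space $X$;
\item $\BConv(X)$ is homeomorphic to $l_2(\lambda)$ for some Banach space $X$ of density at most $\cc$;
\item there is a compact space $K$ with $|K|=|C(K)^*|=\lambda$ such that all finite powers of $C(K)$ are hereditarily Lindel\"of in the weak topology;
\item $\lambda=|[T]|$ for some tree $T\subset 2^{<\w_1}$.
\end{enumerate}
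\end{theorem}

For a non-zero Kunen--Shelah space, the cardinal $\lambda=|X^*|$ is subject to the elementary restrictions $\cc\le\lambda=\lambda^\w\le 2^\cc$ (see Lemma~\ref{count}). The next theorem gives models in which all these values occur, and models in which only the least one does.

\begin{theorem}\label{models} Assume GCH and let $\kappa$ be an uncountable regular cardinal.
\begin{enumerate}
\item For every regular $\theta>\kappa$ there is a cofinality preserving forcing extension in which $\cc=\kappa$, $2^{\w_1}=2^\cc=\theta$, and for each cardinal $\lambda\in[\kappa,\theta]$ of uncountable cofinality there is a Kunen--Shelah space $X$ such that $|X^*|=\lambda$ and $\BConv(X)$ is homeomorphic to $l_2(\lambda)$.
\item If $\kappa\ge\w_2$, then after adding $\kappa$ Cohen reals every Kunen--Shelah space has density at most $\w_1$ and satisfies $|X^*|\le\cc$.
\end{enumerate}
\end{theorem}

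The proofs of Theorems~\ref{main} and \ref{models} occupy Sections~\ref{s6} and \ref{s7}. Both rest on a construction carried out in Sections~\ref{s3}--\ref{s5}.

That construction has several ancestors. Kunen's space, like the space of density $\w_2$ due to Brech and Koszmider \cite{BK}, is of the form $C(K)$ with $K$ scattered, and its dual has cardinality $\cc$. Under $\diamondsuit$, Fedorchuk \cite{Fed} built a hereditarily separable compact space of cardinality $2^\cc$, and Ivanov \cite{Iv} built one all of whose finite powers are hereditarily separable. Ivanov's theorem controls the pointwise topology of $C(K)$. The Kunen--Shelah property, however, involves all Radon measures on $K$, and a large hereditarily separable compact space necessarily carries non-atomic ones. The new step here is to control points and non-atomic measures simultaneously (Lemma~\ref{key}), while prescribing the cardinality of $K$. Splitting points along a tree is the idea behind Koszmider's $T$-algebras \cite{Kosz}. Measures on limits of such one-point splittings were studied in \cite{Bor,DP}, and a different $\diamondsuit$-construction controlling the space of measures appears in \cite{KS}. A topological precedent for the negative answer to (B) is the result of Hajnal and Juh\'asz \cite{HJ} that the number of open subsets of a hereditarily separable space need not be a power of $2$.

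Applied to the full binary tree, the construction gives the largest possible dual.

\begin{introcor}\label{cor1} Under $\diamondsuit$ there is a compact space $K$ such that $C(K)$ is a Kunen--Shelah space, $|C(K)^*|=2^\cc$, and every infinite closed subset of $K$ has cardinality $2^\cc$.
\end{introcor}

\begin{proof} Since $\diamondsuit$ implies CH, the tree $2^{<\w_1}$ has $\w_1$ nodes and $2^\cc$ cofinal branches. Apply Propositions~\ref{exist}, \ref{HL}, \ref{closed} and Lemma~\ref{size} to it.
\end{proof}

The independence of the two questions requires no large cardinals.

\begin{introcor}\label{cor2} If ZFC is consistent, then each of the questions \textup{(A)} and \textup{(B)} is independent of ZFC.
\end{introcor}

\begin{proof} Apply Theorem~\ref{models}(1) with $\kappa=\w_1$, $\lambda=\w_2$ and $\theta=\w_3$. We get a Kunen--Shelah space with $|X^*|=\dens\,\BConv(X)=\w_2>\cc$. In this model every cardinal of the form $2^\nu$ or $2^{<\nu}$ is either at most $\w_1$ or at least $\w_3$. So both answers are negative.

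Next apply Theorem~\ref{models}(2) with $\kappa=\w_2$. Then (A) has an affirmative answer. So does (B), because the density of a component is $1$, $\w$, or a cardinal $\nu\ge\cc$, and in this model $\nu=2^{<\nu}$ for all $\nu\ge\cc$.
\end{proof}

In the constructible universe we can now classify $\ConvH(X)$ for all Kunen--Shelah spaces. Dimensions 1 and 2 are treated in \cite{BHS}. Below, cardinals carry the discrete topology and $\oplus$ is the topological sum.

\begin{introcor}\label{cor3} Assume $\diamondsuit$ and $2^{\w_1}=\w_2$, and put
$$S=\IR\oplus(\IR\times\bar\IR_+)\oplus(Q\times\bar\IR_+)\oplus l_2\oplus l_2(\cc).$$
For a Kunen--Shelah space $X$ of dimension at least $3$, the space $\ConvH(X)$ is homeomorphic to:
\begin{enumerate}
\item $\{0\}\oplus(\cc\times S)$ if $|X^*|=\cc$;
\item $\{0\}\oplus\big(\cc^+\times(S\oplus l_2(\cc^+))\big)$ otherwise.
\end{enumerate}
Both cases occur.
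\end{introcor}

\begin{proof} Case (1) is \cite[Corollary~2]{BHS}, and case (2) occurs by Corollary~\ref{cor1}. In case (2), Lemma~\ref{count} gives $|\ConvH(X)|=|X^*|=\cc^+$. The only singleton component is $\{X\}$. So it suffices to find $\cc^+$ components of each of the other six types.

For $d\in\{1,2\}$ there are $\cc^+$ closed subspaces $Z\subset X$ of codimension $d$. By \cite[Corollary~5.3]{BHS}, the component of a set $C\in\ConvH(X/Z)$ is isometric to the component of its preimage in $X$. Let $C$ be a ray or a point if $d=1$, and a point, a ray, or the convex region bounded by a parabola if $d=2$. By \cite[Theorem~1 and Proposition~4.7]{BHS} this yields the five summands of $S$. All members of a component have the same recession cone, and here $Z$ is the largest subspace of that cone. So different $Z$ give different components.

For $f\in X^*$ of norm one, consider the cone $V_f=\{x:\|x\|\le2f(x)\}$. It determines $f$, since its boundary spans $X$ and $f(x)=\|x\|/2$ there. Distinct closed cones lie in distinct components. If $\|g-f\|<\frac14$, then $g(x)\ge\|x\|/4$ on $V_f$, so the set $V_f\cap\{g\ge1\}$ is at finite distance from $V_f$. This set determines $g$, since its boundary meets the interior of $V_f$ in a non-empty relatively open part of the hyperplane $\{g=1\}$. Thus the component of $V_f$ has cardinality $\cc^+>\cc^\w$, and hence density $\cc^+$.
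\end{proof}

In the implication $(5)\Rightarrow(4)$ of Theorem~\ref{main}, $\diamondsuit$ cannot be weakened to CH. Indeed, a space $K$ as in (4) is hereditarily separable \cite{Zen}. Dow and Eisworth \cite{DE} found a model of CH in which all compact spaces of countable tightness are sequential, and there such a $K$ has cardinality at most $\cc$. We have not settled the corresponding question for the Kunen--Shelah property itself.

\begin{problem} Does CH imply the existence of a Kunen--Shelah space with $|X^*|>\cc$?
\end{problem}

Our examples have density $\w_1$, which leaves one more case open.

\begin{problem} Is the existence of a Kunen--Shelah space with $|X^*|>\cc$ consistent with $2^{\w_1}=\cc$?
\end{problem}

\section{Counting closed convex sets}\label{s2}

This section collects elementary facts that hold in ZFC. The closed unit ball of $X$ is denoted by $B_X$.

\begin{lemma}\label{count} Let $X$ be a non-zero Kunen--Shelah space. Then
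\begin{enumerate}
\item $X$ embeds isometrically into $l_\infty$, so $|X|=\cc$ and $|X^*|\le2^\cc$;
\item $|\BConv(X)|=|\ConvH(X)|=|X^*|$;
\item $X$ has no uncountable biorthogonal system.
\end{enumerate}
\end{lemma}

\begin{proof} (1) Write $B_X=\bigcap_{n\in\w}\{f_n\le1\}$ with $f_n\in X^*$. Then $x\mapsto(f_n(x))_{n\in\w}$ is an isometry into $l_\infty$.

(2) We have $|\ConvH(X)|\le|X^*|^\w=|X^*|$. On the other hand, the bounded set $B_X\cap\{f\le0\}$ determines $f\in X^*$ up to a positive factor, and $|\BConv(X)|\ge\cc$.

(3) Suppose that $(x_\alpha,f_\alpha)_{\alpha<\w_1}$ is biorthogonal, and let $C=\bigcap_\alpha\{f_\alpha\le1\}$. This set contains all finite sums $\sum\pm x_\alpha$ with distinct indices. So if $C\subset\{g\le a\}$, then $\sum_\alpha|g(x_\alpha)|\le a$, and the half-space $\{g\le a\}$ contains $2x_\alpha$ for all but countably many $\alpha$. Since no $2x_\alpha$ lies in $C$, countably many half-spaces cannot have intersection $C$.
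\end{proof}

The following observation is contained in the proof of \cite[Corollary~2]{BHS}.

\begin{lemma}\label{nonKS} If $X$ is not a Kunen--Shelah space, then $|\BConv(X)|\ge2^{\w_1}$.
\end{lemma}

\begin{proof} By \cite{GJMMP} (see also \cite[Theorem~8.19]{HMVZ}), $X$ contains an uncountable set in which no point belongs to the closed convex hull of the others. We can take this set bounded. Its distinct subsets have distinct closed convex hulls.
\end{proof}

\begin{lemma}\label{dualtree} If a Banach space $X$ has cardinality $\w_1$, then $|X^*|=|[T]|$ for some tree $T$.
\end{lemma}

\begin{proof} Enumerate $X\times\mathbb Q=\{(x_\alpha,r_\alpha):\alpha<\w_1\}$. For $f\in X^*$ define $b_f\in2^{\w_1}$ by letting $b_f(\alpha)=1$ iff $f(x_\alpha)<r_\alpha$. Put $T=\{b_f|\alpha:f\in X^*,\ \alpha<\w_1\}$. The map $f\mapsto b_f$ is an injection into $[T]$.

Given $b\in[T]$, choose $f_\alpha\in X^*$ with $b_{f_\alpha}|\alpha=b|\alpha$. For each $x$ the values $f_\alpha(x)$ are eventually equal to some number $f(x)$. On every countable set the function $f$ agrees with a member of $X^*$. Hence $f$ is linear and continuous, and $b=b_f$.
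\end{proof}

\begin{lemma}\label{density} If $K$ is an infinite compact space, $X=C(K)$ is a Kunen--Shelah space and $|K|=|X^*|=\lambda$, then $\BConv(X)$ is homeomorphic to $l_2(\lambda)$.
\end{lemma}

\begin{proof} By \cite[Corollary~3]{BHS}, $\BConv(X)$ is homeomorphic to a Hilbert space. Its density is at most $\lambda$ by Lemma~\ref{count}. It is at least $\lambda$, because the sets $\{f\in B_X:f(x)=0\}$, $x\in K$, are at mutual distances at least $1$.
\end{proof}

\section{Assigning compact spaces to trees}\label{s3}

Fix a tree $T$ of cardinality $\w_1$. Choose an injective enumeration $T=\{t_\alpha:\alpha<\w_1\}$ in which every node comes after its proper initial segments. This is possible because each node has only countably many of them. Then $T_\alpha=\{t_\xi:\xi<\alpha\}$ is a tree for every $\alpha\le\w_1$.

For a tree $S$, let $\partial S$ be the set of all $b\in2^{\le\w_1}\setminus S$ whose proper initial segments belong to $S$. Every $b\in 2^{\le\w_1}\setminus S$ has exactly one initial segment in $\partial S$. Note that $t_\alpha\in\partial T_\alpha$ and
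$$\partial T_{\alpha+1}=(\partial T_\alpha\setminus\{t_\alpha\})\cup\{t_\alpha{}^\frown0,\ t_\alpha{}^\frown1\}.$$

By recursion on $\beta\le\w_1$ we define compact sets $K_\beta\subset2^\beta$ and bijections $a_\beta:K_\beta\to\partial T_\beta$ such that, for $\alpha<\beta$, the restriction map $\pi_\alpha:x\mapsto x|\alpha$ sends $K_\beta$ onto $K_\alpha$ and $a_\alpha(x|\alpha)\subseteq a_\beta(x)$ for $x\in K_\beta$. We begin with $K_0=\partial T_0=\{\emptyset\}$.

Given $K_\beta$, let $p_\beta=a_\beta^{-1}(t_\beta)$. Choose a continuous function $\phi_\beta:K_\beta\setminus\{p_\beta\}\to2$ and put
$$K_{\beta+1}=\{(x,\phi_\beta(x)):x\in K_\beta\setminus\{p_\beta\}\}\cup(\{p_\beta\}\times2).$$
This is a closed subset of $K_\beta\times2\subset2^{\beta+1}$. Let $a_{\beta+1}(p_\beta,j)=t_\beta{}^\frown j$, and let $a_{\beta+1}(x,j)=a_\beta(x)$ if $x\ne p_\beta$.

For a limit ordinal $\beta$ put
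$$K_\beta=\{x\in2^\beta:x|\alpha\in K_\alpha\text{ for all }\alpha<\beta\},\qquad a_\beta(x)=\bigcup_{\alpha<\beta}a_\alpha(x|\alpha).$$
Each proper initial segment of $a_\beta(x)$ lies in some $T_\alpha$ with $\alpha<\beta$, whereas $a_\beta(x)$ itself lies in none. So $a_\beta(x)\in\partial T_\beta$. The map $a_\beta$ is injective, since $a_\alpha(x|\alpha)$ is the unique initial segment of $a_\beta(x)$ in $\partial T_\alpha$. Finally, if $b\in\partial T_\beta$, then its initial segments in the sets $\partial T_\alpha$ determine a point $x\in K_\beta$ with $a_\beta(x)\subseteq b$. Both sequences are in $\partial T_\beta$, so they are equal.

We call the result a {\em spectrum over $T$}, and $K=K_{\w_1}$ its {\em limit}. The only freedom in the construction is the choice of the functions $\phi_\beta$.

For a compact space $L$, let $P(L)$ be the set of Radon probability measures on $L$ with the weak$^*$ topology. The image of a measure $\mu$ under $\pi_\alpha$ is written $\pi_\alpha\mu$, and $\mu$ is called a {\em lift} of $\pi_\alpha\mu$. We apply these terms to tuples of measures coordinatewise.

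\begin{lemma}\label{lift} If $\delta\le\beta\le\w_1$ and $\delta<\w_1$, then each non-atomic $\nu\in P(K_\delta)$ has a unique lift to $K_\beta$, and this lift is non-atomic.
\end{lemma}

\begin{proof} Lifts exist since $\pi_\delta$ is onto, and they are clearly non-atomic. A measure on $K$ is determined by its images on the spaces $K_\beta$, $\beta<\w_1$, so we may assume that $\beta<\w_1$. If two points of $K_\beta$ first differ at a coordinate $\alpha$, then both extend $p_\alpha$. Thus $\pi_\delta:K_\beta\to K_\delta$ has one-point fibers outside the countable set $\{p_\alpha|\delta:\delta\le\alpha<\beta\}$. Consequently every lift assigns the value $\nu(\pi_\delta U)$ to each clopen set $U\subset K_\beta$.
\end{proof}

A measure $\nu\in P(K)$ is non-atomic iff for each $n$ there is a finite partition of $K$ into clopen sets of measure less than $2^{-n}$. Clopen sets depend on finitely many coordinates. So if $\nu$ is non-atomic, then $\pi_\delta\nu$ is non-atomic for all sufficiently large $\delta<\w_1$.

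\begin{lemma}\label{size} The limit $K$ of a spectrum over $T$ satisfies
$$|[T]|\le|K|\le|C(K)^*|\le(|[T]|+\cc)^\w.$$
\end{lemma}

\begin{proof} The set $\partial T$ consists of $[T]$ and at most $\cc$ countable sequences. So $|[T]|\le|K|\le|[T]|+\cc$, and there are at most $(|[T]|+\cc)^\w$ purely atomic measures. By Lemma~\ref{lift} and the remark after it, a non-atomic probability measure on $K$ is determined by its image on one of the metrizable spaces $K_\delta$. So there are at most $\cc$ of them.
\end{proof}

\section{Generic spectra}\label{s4}

Here we explain how the functions $\phi_\beta$ are chosen.

Let $L$ be a compact space, $0<k<\w$ and $J\subset k$. A tuple $\bar\nu=(\nu^i)_{i<k}\in P(L)^k$ is {\em basic of kind $J$} if the measures $\nu^i$ have pairwise disjoint supports, $\nu^i$ is a Dirac measure for $i\in J$, and $\nu^i$ is non-atomic for $i\notin J$. A {\em basic family} on $L$ is a family $\nn=(\bar\nu_\xi)_{\xi\in I}$ of basic $k$-tuples of the same kind $J$, indexed by an infinite set $I\subset\w_1$, such that $\xi\mapsto\nu^i_\xi$ is injective for every $i\in J$.

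The {\em trace} of a family $\nn=(\bar\nu_\xi)_{\xi\in I}$ in $P(2^{\w_1})^k$ at $\delta<\w_1$ is the family
$$\nn|\delta=(\pi_\delta\bar\nu_\xi)_{\xi\in I\cap\delta}.$$
If $\nn$ is a basic family on $K$, then $\nn|\delta$ is a basic family on $K_\delta$ for all $\delta$ in a club. Indeed, for each index or pair of indices the required properties are witnessed by countably many clopen sets.

A {\em box} in $P(2^\beta)^k$ is a finite intersection of sets $\{\bar\mu:r<\mu^i(U)<s\}$, where $U$ is clopen and $r,s$ are rational. Boxes form a base of the topology, and this base is countable if $\beta<\w_1$.

For $\beta<\w_1$ let $\mathbb Q_\beta$ be the countable set of all continuous $2$-valued functions whose domain is a clopen subset of $K_\beta$ missing $p_\beta$. We order it by extension. For $q\in\mathbb Q_\beta$ put
$$K[q]=\{(x,j)\in K_\beta\times2:\ x\notin\dom q\ \text{ or }\ q(x)=j\}.$$
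This set shrinks when $q$ is extended, and $K_{\beta+1}\subset K[q]$ whenever $q\subset\phi_\beta$.

Let $\nn=(\bar\nu_\xi)_{\xi\in I}$ be a basic family of $k$-tuples on $K_\delta$, where $\delta\le\beta$. Let $O$ be a box in $P(2^{\beta+1})^k$, and let $F\subset I$ be finite. We say that $q$ {\em secures} $(O,F)$ if, for some $\xi\in I\setminus F$, all lifts of $\bar\nu_\xi$ to $K[q]$ belong to $O$. The set
$$D(\nn,O,F)=\{q\in\mathbb Q_\beta: q\text{ secures }(O,F),\text{ or no extension of }q\text{ does}\}$$
is dense in $\mathbb Q_\beta$. The function $\phi_\beta$ is called {\em $\nn$-generic} if each of the countably many sets $D(\nn,O,F)$ contains a restriction of $\phi_\beta$.

A spectrum is {\em generic} if for every basic family $\nn$ on its limit there are stationarily many $\delta<\w_1$ such that $\nn|\delta$ is a basic family on $K_\delta$ and $\phi_\beta$ is $(\nn|\delta)$-generic for all $\beta\in[\delta,\w_1)$.

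\begin{proposition}\label{exist} Let $T$ be a tree of cardinality $\w_1$. A generic spectrum over $T$ exists in each of the following cases:
\begin{enumerate}
\item $\diamondsuit$ holds;
\item the universe is obtained by adding $\w_1$ Cohen reals to a model $W$ that contains $T$.
\end{enumerate}
\end{proposition}

\begin{proof} (1) A family $\nn=(\bar\nu_\xi)_{\xi\in I}$ in $P(2^{\w_1})^k$ is coded by the set of quadruples $(\xi,i,U,r)$ with $\xi\in I$, $U$ clopen, $r$ rational and $\nu^i_\xi(U)>r$. This is a subset of a fixed set of size $\w_1$. So $\diamondsuit$ provides a sequence $(\nn_\delta)_{\delta<\w_1}$ such that every such family, for every $k$, satisfies $\nn|\delta=\nn_\delta$ for stationarily many $\delta$.

At stage $\beta$ consider the sets $D(\nn_\delta,O,F)$ for those $\delta\le\beta$ for which $\nn_\delta$ is a basic family on $K_\delta$. Consider also the dense sets $\{q:U\subset\dom q\}$, where $U\subset K_\beta\setminus\{p_\beta\}$ is clopen in $K_\beta$. These are countably many dense sets, so some increasing sequence in $\mathbb Q_\beta$ meets all of them. Let $\phi_\beta$ be its union. The resulting spectrum is generic.

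(2) Let $c_\beta\in\w^\w$, $\beta<\w_1$, be the Cohen reals, and put $W_\beta=W[(c_\alpha)_{\alpha<\beta}]$. Fix in $W$ the enumeration of $T$ and, for each $\beta<\w_1$, an enumeration of the finite partial functions from $\beta$ to $2$. The latter induces a canonical enumeration $\mathbb Q_\beta=\{q_m:m\in\w\}$, with repetitions allowed. Put $s_0=\emptyset$. Let $s_{n+1}=q_{c_\beta(n)}$ if this function extends $s_n$, and $s_{n+1}=s_n$ otherwise. Let $\phi_\beta=\bigcup_n s_n$.

As usual, we identify closed subsets of $2^\beta$ and measures on them with their countable codes. The recursion is absolute, so $K_\beta$, $p_\beta$ and the enumerated set $\mathbb Q_\beta$ belong to $W_\beta$. Since $c_\beta$ is Cohen over $W_\beta$, the sequence $(s_n)$ meets every dense subset of $\mathbb Q_\beta$ from $W_\beta$. In particular, $\phi_\beta$ is defined and continuous on $K_\beta\setminus\{p_\beta\}$.

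Let $\nn$ be a basic family on $K$. By the countable chain condition, each statement ``$\xi\in I$ and $\nu^i_\xi(U)>r$'' depends on countably many of the Cohen reals. Hence $\nn|\delta\in W_\delta$ for all $\delta$ in a club. For fixed $\xi$, the condition on lifts in the definition of securing is $\Pi^1_1$ in the codes, and so it is absolute. Thus, for club many $\delta$ and all $\beta\ge\delta$, the sets $D(\nn|\delta,O,F)\subset\mathbb Q_\beta$ belong to $W_\beta$. So $\phi_\beta$ is $(\nn|\delta)$-generic.
\end{proof}

\section{The weak$^*$ topology of $C(K)^*$}\label{s5}

Throughout this section $K$ is the limit of a spectrum over a tree $T$. The main lemma says that accumulation of a basic family at a countable stage survives to the end of the construction, for every choice of lifts. The accumulation point $\bar\mu$ need not be basic, and its projections may have atoms in any coordinate.

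\begin{lemma}\label{key} Let $\nn=(\bar\nu_\xi)_{\xi\in I}$ be a basic family of $k$-tuples of kind $J$ on $K_\delta$, and suppose that $\phi_\beta$ is $\nn$-generic for all $\beta\in[\delta,\w_1)$. Let $\bar\mu\in P(K)^k$ be such that $\mu^i$ is a Dirac measure for each $i\in J$, and every neighborhood of $\pi_\delta\bar\mu$ contains $\bar\nu_\xi$ for infinitely many $\xi$. Then for every neighborhood $O$ of $\bar\mu$ there are infinitely many $\xi\in I$ such that all lifts of $\bar\nu_\xi$ to $K$ belong to $O$.
\end{lemma}

\begin{proof} We prove the following statement by induction on $\beta\in[\delta,\w_1]$:
\begin{itemize}
\item[$(*_\beta)$] for every neighborhood $O$ of $\pi_\beta\bar\mu$ there are infinitely many $\xi\in I$ such that all lifts of $\bar\nu_\xi$ to $K_\beta$ belong to $O$.
\end{itemize}
The statement $(*_\delta)$ is assumed. The limit steps are immediate, because a box depends on finitely many coordinates.

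Assume $(*_\beta)$. Fix a box $O\ni\pi_{\beta+1}\bar\mu$ and a finite set $F\subset I$. Choose $q\subset\phi_\beta$ in $D(\nn,O,F)$. We shall find an extension $q'$ of $q$ that secures $(O,F)$. By the definition of $D(\nn,O,F)$, it follows that $q$ itself secures $(O,F)$. Since $K_{\beta+1}\subset K[q]$, this proves $(*_{\beta+1})$.

Choose a finite clopen partition $\mathcal P$ of $K_\beta$ such that each cell is either disjoint from $\dom q$, or contained in $\dom q$ with $q$ constant on it. For $i<k$, $U\in\mathcal P$ and $j<2$ put
$$m^i_{U,j}=(\pi_{\beta+1}\mu^i)(U\times\{j\}).$$
Refining $\mathcal P$ if necessary, find $\e\in(0,1)$ such that $O$ contains every $\bar\sigma\in P(K_\beta\times2)^k$ satisfying
\begin{equation}\label{goal}
|\sigma^i(U\times\{j\})-m^i_{U,j}|<4\e\qquad\text{for all }i,\ U,\ j.
\end{equation}
By $(*_\beta)$, there are infinitely many $\xi$ such that every lift $\bar\tau$ of $\bar\nu_\xi$ to $K_\beta$ satisfies
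\begin{equation}\label{close}
|\tau^i(U)-m^i_{U,0}-m^i_{U,1}|<\e\qquad\text{for all }i,\ U.
\end{equation}
The Dirac coordinates of $\nn$ are injective. So we can choose such a $\xi\notin F$ for which no $\nu^i_\xi$ has an atom at $p_\beta|\delta$. The supports of the measures $\nu^i_\xi$ are disjoint. Hence there are pairwise disjoint clopen sets $W_i\subset K_\delta$, $i<k$, which miss $p_\beta|\delta$ and satisfy $\nu^i_\xi(W_i)>1-\e$. Let $V_i$ be the preimage of $W_i$ in $K_\beta$. We define $q'$ on the sets $V_i\setminus\dom q$ separately, so that every lift $\sigma^i$ of $\nu^i_\xi$ to $K[q']$ satisfies \eqref{goal}. There are two cases.
\smallskip

1. $i\in J$. Then $\pi_{\beta+1}\mu^i$ is the Dirac measure at some point $(x,j)\in K[q]$. Let $U$ be the cell containing $x$, and let $E\subset V_i$ be the fiber of $K_\beta$ over the atom of $\nu^i_\xi$. The Dirac measure at any point of $E$ is a lift of $\nu^i_\xi$, so \eqref{close} gives $E\subset U$. Put $q'=j$ on $V_i\setminus\dom q$. If $U\subset\dom q$, then $q=j$ on $U$. So in either case $q'=j$ on $E$. Every lift of $\nu^i_\xi$ to $K[q']$ is therefore concentrated on $U\times\{j\}$, as is $\pi_{\beta+1}\mu^i$.
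\smallskip

2. $i\notin J$. By Lemma~\ref{lift}, $\nu^i_\xi$ has a unique lift $\tau$ to $K_\beta$, and $\tau$ is non-atomic. Every lift $\sigma^i$ of $\nu^i_\xi$ to $K[q']$ projects onto $\tau$.

If $U\subset\dom q$ and $q=j$ on $U$, then $\sigma^i(U\times\{j\})=\tau(U)$, while $\sigma^i(U\times\{1-j\})=m^i_{U,1-j}=0$. So \eqref{goal} follows from \eqref{close} for this cell.

If $U$ is disjoint from $\dom q$, then $\tau(U\cap V_i)$ differs from $m^i_{U,0}+m^i_{U,1}$ by less than $2\e$. Since $\tau$ is non-atomic, we can split $U\cap V_i$ into clopen sets $U_0,U_1$ whose measures are approximately in the ratio $m^i_{U,0}:m^i_{U,1}$, so that $|\tau(U_j)-m^i_{U,j}|<3\e$ for $j<2$. Put $q'=j$ on $U_j$. Then
$$\tau(U_j)\le\sigma^i(U\times\{j\})\le\tau(U_j)+\tau(U\setminus V_i)<\tau(U_j)+\e,$$
which gives \eqref{goal}.
\smallskip

The domain of $q'$ is the clopen set $\dom q\cup\bigcup_{i<k}V_i$, and it misses $p_\beta$. So $q'\in\mathbb Q_\beta$, and $q'$ secures $(O,F)$.
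\end{proof}

A sequence $(y_\xi)$ indexed by an uncountable subset of $\w_1$ is {\em left-separated} if each $y_\eta$ has a neighborhood containing no $y_\xi$ with $\xi<\eta$. It is {\em right-separated} if the same holds for $\xi>\eta$. A space is hereditarily separable iff it has no left-separated sequence, and hereditarily Lindel\"of iff it has no right-separated one.

\begin{proposition}\label{HS} If the spectrum is generic, then all finite powers of $C(K)^*$ are hereditarily separable in the weak$^*$ topology.
\end{proposition}

\begin{proof} We first show that no uncountable basic family $\nn=(\bar\nu_\xi)_{\xi\in I}$ on $K$ is left-separated. For a box $O$ put $I_O=\{\xi\in I:\bar\nu_\xi\in O\}$. There is a club of limit ordinals $\delta$ such that, for every box $O$ depending only on coordinates below $\delta$, either $I_O\subset\delta$ or $I_O\cap\delta$ is infinite. Choose $\delta$ in this club as in the definition of a generic spectrum, and take $\eta\in I\setminus\delta$. Then every neighborhood of $\pi_\delta\bar\nu_\eta$ contains infinitely many terms of $\nn|\delta$. Apply Lemma~\ref{key} to $\nn|\delta$ and $\bar\nu_\eta$. Since each $\bar\nu_\xi$ is a lift of $\pi_\delta\bar\nu_\xi$, the point $\bar\nu_\eta$ lies in the closure of $\{\bar\nu_\xi:\xi\in I\cap\delta\}$.

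Next we observe that every $\bar\mu\in(C(K)^*)^n$ can be approximated in norm by tuples $A\bar\nu$, where $\bar\nu$ is a basic $k$-tuple and $A$ is a rational $n\times k$ matrix. We may assume that $\sigma=\sum_{l<n}|\mu^l|$ is non-zero. Approximate the densities $d\mu^l/d\sigma$ in $L_1(\sigma)$ by linear combinations of the indicators of finitely many disjoint Borel sets of positive measure, each of which is either a singleton or contains no atom of $\sigma$. By regularity these sets can be taken compact. The normalized restrictions of $\sigma$ to them form a basic tuple $\bar\nu$, and the coefficients can then be made rational.

Now suppose that $(\bar\mu_\xi)_{\xi<\w_1}$ is left-separated in $(C(K)^*)^n$. Passing to an uncountable subsequence, we find $\e>0$ and finite sets $G_\eta\subset B_{C(K)}$ such that
$$\max\{|\mu^l_\xi(f)-\mu^l_\eta(f)|:l<n,\ f\in G_\eta\}>3\e\qquad\text{for all }\xi<\eta.$$
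Replace each $\bar\mu_\xi$ by a tuple $A_\xi\bar\nu_\xi$ that is $\e$-close to it in each coordinate. The new sequence is still left-separated. After passing to a subsequence again, we may assume that $A_\xi=A$ is fixed, that all $\bar\nu_\xi$ are of the same kind, and that each Dirac coordinate is either constant or injective as a function of $\xi$. The map $\bar\nu\mapsto A\bar\nu$ is weak$^*$ continuous, so $(\bar\nu_\xi)$ is left-separated. Deleting the constant Dirac coordinates leaves a left-separated uncountable basic family, which is impossible.
\end{proof}

The passage to $C(K)$ uses the duality argument of Zenor \cite{Zen}.

\begin{proposition}\label{HL} If the spectrum is generic, then all finite powers of $C(K)$ are hereditarily Lindel\"of in the weak topology, and $C(K)$ is a Kunen--Shelah space.
\end{proposition}

\begin{proof} Suppose that $(\bar f_\xi)$ is right-separated in $C(K)^n$. For $\bar\mu\in(C(K)^*)^m$ and $\bar f\in C(K)^n$, let $\langle\bar\mu,\bar f\rangle$ be the matrix $(\mu^j(f^l))_{j,l}$. Passing to a subsequence, we find a number $m$, a product $B\subset\IR^{m\times n}$ of rational open intervals, and tuples $\bar\mu_\xi$ such that $\langle\bar\mu_\xi,\bar f_\xi\rangle\in B$ and $\langle\bar\mu_\xi,\bar f_\eta\rangle\notin B$ for $\xi<\eta$. The weak$^*$ open sets $\{\bar\mu:\langle\bar\mu,\bar f_\eta\rangle\in B\}$ show that $(\bar\mu_\xi)$ is left-separated. This contradicts Proposition~\ref{HS}.

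The complement of a closed convex set is a union of open half-spaces. By the hereditary Lindel\"of property, countably many of them suffice.
\end{proof}

\begin{proposition}\label{closed} If $T=2^{<\w_1}$ and the spectrum is generic, then every infinite closed set $E\subset K$ has cardinality $2^{\w_1}$.
\end{proposition}

\begin{proof} The Dirac measures at distinct points $x_n\in E$, $n\in\w$, form a basic family. Take $\delta\ge\w$ as in the definition of a generic spectrum, and let $y\in K_\delta$ be an accumulation point of the sequence $(x_n|\delta)$. By Lemma~\ref{key}, the whole fiber of $K$ over $y$ lies in $E$. The bijection $a_{\w_1}$ maps this fiber onto the set of all $b\in2^{\w_1}$ extending the countable sequence $a_\delta(y)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s6}

Recall that $\diamondsuit$ implies $\cc=\w_1$.
\smallskip

$(5)\Rightarrow(4)$. A tree $T$ with $|[T]|=\lambda$ has cardinality $\w_1$. Let $K$ be the limit of a generic spectrum over $T$, which exists by Proposition~\ref{exist}. Since $\lambda=\lambda^\w\ge\cc$, Lemma~\ref{size} gives $|K|=|C(K)^*|=\lambda$. Proposition~\ref{HL} does the rest.
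\smallskip

$(4)\Rightarrow(2)$. The space $C(K)$ is hereditarily Lindel\"of in the weak topology, so it is a Kunen--Shelah space. Apply Lemma~\ref{density}.
\smallskip

$(2)\Rightarrow(3)$ follows from Lemma~\ref{count}(1).
\smallskip

$(3)\Rightarrow(1)$. We have $|\BConv(X)|=|l_2(\lambda)|=\lambda^\w=\lambda$. If $X$ is a Kunen--Shelah space, then $|X^*|=\lambda$ by Lemma~\ref{count}(2). Otherwise $\lambda\ge2^{\w_1}$ by Lemma~\ref{nonKS}. A metric space of density at most $\w_1$ has at most $2^{\w_1}$ closed subsets, so $\lambda=2^{\w_1}$. Then (5) holds for $T=2^{<\w_1}$. Hence so does (4), and (4) gives (1).
\smallskip

$(1)\Rightarrow(5)$. By Lemma~\ref{count}(1), $|X|=\w_1$. Apply Lemma~\ref{dualtree}. \qed

\section{Proof of Theorem~\ref{models}}\label{s7}

We use two standard facts about branches.
\begin{itemize}
\item[(i)] A countably closed forcing adds no cofinal branch to a tree with countable levels. This is Silver's lemma; see \cite[Chapter~VIII, \S3]{Kun}.
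\item[(ii)] Adding Cohen reals adds no cofinal branch to any tree $T\subset2^{<\w_1}$ of the ground model.
\end{itemize}
To see (ii), suppose that $p$ forces $\dot b$ to be a cofinal branch, and pick $p_\alpha\le p$ deciding $\dot b|\alpha$. Uncountably many of the $p_\alpha$ are pairwise compatible, and the values they decide form a branch $b$ of the ground model. By the countable chain condition, some extension of $p$ forces uncountably many of these $p_\alpha$ into the generic filter. It therefore forces $\dot b=b$.
\medskip

1. The model for statement (1) is built in two steps.
\smallskip

1a. {\em Adding trees.} Let $\Lambda$ be the set of cardinals $\lambda\le\theta$ of cofinality greater than $\w_1$. For $\lambda\in\Lambda$ we use the usual forcing $\mathbb K_\lambda$ for a Kurepa tree. Its conditions are the non-empty countable partial functions $p$ from $\lambda$ to $2^{\alpha(p)}$, where $\alpha(p)<\w_1$. A condition $q$ extends $p$ if $\dom q\supset\dom p$, $q(i)\supset p(i)$ for all $i\in\dom p$, and $q(i)|\alpha(p)$ belongs to the range of $p$ for all $i\in\dom q$. A generic filter yields $\lambda$ distinct elements of $2^{\w_1}$. Their countable initial segments form a tree $T^\lambda$ with countable levels.

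Let $\mathbb K$ be the countable support product of the posets $\mathbb K_\lambda$, $\lambda\in\Lambda$. It is countably closed and has cardinality $\theta$. It satisfies the $\w_2$-chain condition. Indeed, by CH and the $\Delta$-system lemma, among any $\w_2$ conditions there are two which, in each common coordinate, have the same height and range and agree on their common domain. Their coordinatewise union extends both. Thus the extension $V_1$ by $\mathbb K$ has the same cofinalities and the same countable sequences as the ground model, and satisfies $2^\kappa\le\theta$.

For $\lambda\in\Lambda$, factor $\mathbb K$ into the products over the coordinates $\le\lambda$ and $>\lambda$. The first factor has cardinality $\lambda$, and $\lambda^{\w_1}=\lambda$, so it forces $2^{\w_1}\le\lambda$. Hence it forces $|[T^\lambda]|=\lambda$. The second factor remains countably closed after the first. By (i), $|[T^\lambda]|=\lambda$ in $V_1$.

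If $\w_1<\lambda\le\theta$ and $\lambda$ has cofinality $\w_1$, write $\lambda=\sup_{\xi<\w_1}\lambda_\xi$ with $\lambda_\xi\in\Lambda$. Let $0_\xi$ be the zero sequence of length $\xi$, and put
$$T^\lambda=\{0_\xi:\xi<\w_1\}\cup\{0_\xi{}^\frown1^\frown t:\xi<\w_1,\ t\in T^{\lambda_\xi}\}.$$
This tree also has $\w_1$ nodes and exactly $\lambda$ cofinal branches.
\smallskip

1b. {\em Adding reals.} Add $\kappa$ Cohen reals to $V_1$, and then $\w_1$ more. Cofinalities are preserved, and by (ii) so are the sets $[T^\lambda]$. Counting names, we see that in the final model $\cc=\kappa$, $2^\kappa\le\theta$, and $\lambda^\w=\lambda$ for every $\lambda\ge\kappa$ of uncountable cofinality. The tree $T^\theta$ shows that $2^{\w_1}=2^\cc=\theta$.

Let $\lambda\in(\kappa,\theta]$ have uncountable cofinality. By Proposition~\ref{exist}(2) there is a generic spectrum over $T^\lambda$. Its limit $K$ satisfies $|K|=|C(K)^*|=\lambda$ by Lemma~\ref{size}. By Proposition~\ref{HL} and Lemma~\ref{density}, the space $X=C(K)$ is as required. For $\lambda=\kappa=\cc$, take $X=C([0,1])$ and apply Lemma~\ref{density}.
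\medskip

2. Statement (2) is proved by the standard method of isomorphic names. Force with the finite partial functions from $\kappa$ to $2$. In the extension $\cc=2^{\w_1}=\kappa$, so a Banach space of density at most $\w_1$ has at most $\cc^{\w_1}=\cc$ continuous functionals. It remains to rule out a Kunen--Shelah space $X$ of density at least $\w_2$.

By Lemma~\ref{count}(1) we may assume that $X\subset l_\infty$. Choose $x_\alpha\in X$, $\alpha<\w_2$, such that $\dist(x_\alpha,\mathrm{span}\{x_\beta:\beta<\alpha\})\ge1$. Take a condition $p$ in the generic filter and names $\dot x_\alpha$ for these real sequences such that $p$ forces
\begin{equation}\label{sep}
\Big\|\dot x_{\alpha_0}-\sum_{i=1}^n r_i\dot x_{\alpha_i}\Big\|_\infty\ge1
\end{equation}
for all rational $r_1,\dots,r_n$ and all $\alpha_1,\dots,\alpha_n<\alpha_0$. We may assume that $\dot x_\alpha$ is a nice name supported by a countable set $S_\alpha\supset\dom p$.

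By CH in the ground model, there is a set $A\subset\w_2$ of cardinality $\w_2$ such that the sets $S_\alpha$, $\alpha\in A$, form a $\Delta$-system with a root $R$, and the sets $S_\alpha\setminus R$ all have the same cardinality. Fix bijections of the sets $S_\alpha$ onto a single countable set, each equal to the identity on $R$. There are only $\w_1$ nice names for real sequences over that set. So, shrinking $A$, we may assume that these bijections carry all the names $\dot x_\alpha$, $\alpha\in A$, to the same name.

Every finite permutation $s$ of $A$ is then induced by a permutation of $\kappa$ that fixes $R$ pointwise and sends $\dot x_\alpha$ to $\dot x_{s(\alpha)}$. The corresponding automorphism of the forcing fixes $p$. Therefore $p$ forces \eqref{sep} for all distinct $\alpha_0,\dots,\alpha_n\in A$, in any order. By the Hahn--Banach theorem, the vectors $x_\alpha$, $\alpha\in A$, are the vectors of an uncountable biorthogonal system in $X$. This contradicts Lemma~\ref{count}(3). \qed

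\end{document}
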